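# Topological Stability of the Random Dimerized XXZ Chain at Weak and Strong Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that arbitrarily weak enforced dimerization produces long-range string order in the random-bond spin-1/2 XXZ chain, for every anisotropy $0\le\Delta\le1$. The bond distribution may be any law whose support is a compact interval of positive couplings, however narrow or broad. Only the string that matches the dimerization is ordered. When the ranges of the even and odd couplings overlap, the order coexists with a vanishing gap. The proof uses no renormalization group and does not assume that the undimerized chain is in the random singlet phase.

PACS: 75.10.Jm, 75.10.Nr, 05.50.+q

Most of what is known about antiferromagnetic chains with random bonds comes from the decimation procedure of Ma, Dasgupta and Hu [1], which Fisher [2] solved at the random singlet (RS) fixed point. Hyman, Yang, Bhatt and Girvin [3] found that enforced dimerization is relevant there. They concluded that a weakly dimerized chain lies in a gapless random dimer phase that retains the string order of the pure chain. Numerical work supports this picture [4].

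Their conclusion rests on a linear stability analysis, so it presupposes that the undimerized chain reaches the RS fixed point. Weak disorder is relevant at the pure critical point [5]. The subsequent flow, however, passes through a regime where no expansion is controlled, and its endpoint has been disputed [6].

Exact results cover neighboring problems. The $XX$ chain reduces to random transverse field Ising chains, whose transition point is known [7]. Percolation methods control disordered Ising models far from their transition [8]. Aoun, Dober and Glazman [9] located the transition of the pure two-dimensional Ashkin–Teller model, the classical counterpart of the dimerized XXZ chain. Roon and Schenker [10] found a nontrivial index for a gapless disordered AKLT state. We know of no published proof of the stability claimed in Ref. [3] for the interacting chain at weak dimerization.

In this paper we prove it for the whole range of anisotropy considered there. The chain is represented by two coupled percolation layers. For $0<\Delta<1$ a circuit in one layer does not screen its interior, and no Simon–Lieb inequality is available. Our argument needs neither property, nor any relation between length and time scales. It uses self-duality and a sharp threshold inequality applied jointly to the bonds and the quantum fluctuations.

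Consider the open chain on the sites $1-2n,\dots,2n$, with

$$H=\sum_i J_i\left(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y+\Delta S_i^zS_{i+1}^z\right),\qquad J_i=K_i\,e^{(-1)^i\delta}. \tag{1}$$

The $K_i$ are independent and identically distributed. We assume only that the support of $\ln K_i$ is a compact interval $I$, of any length $W\ge0$. For $\alpha=x,z$, the string correlation in the ground state is

$$T^\alpha_{jk}=\lim_{n\to\infty}\Big\langle S_j^\alpha\exp\Big({\rm i}\pi\sum_{j<l<k}S_l^\alpha\Big)S_k^\alpha\Big\rangle. \tag{2}$$

Let $g_n$ be the lowest excitation energy among states that transform like the ground state under rotations by $\pi$ about the $x$ and $y$ axes. This restriction excludes the edge triplet. An overbar denotes the disorder average.

*Theorem. Let $0\le\Delta\le1$ and $\delta>0$.*

*(a) There is $\theta>0$ such that $\overline{T^\alpha_{2r,2s-1}}\le-\theta^4/4$ for all $r<s$.*

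*(b) $\overline{T^\alpha_{2r+1,2s}}\to0$ as $s-r\to\infty$.*

*(c) If $2\delta<W$, then $g_n\to0$ almost surely.*

Thus the order parameter of Ref. [3], the difference of the averages in (a) and (b), stays bounded away from zero at long distance. Negative $\delta$ is covered by shifting the chain by one site.

We begin with the standard mapping to the Ashkin–Teller chain [11]. Put $X_i=-4S_i^xS_{i+1}^x$ and $Y_i=-4S_i^yS_{i+1}^y$, so that $X_iY_i=-4S_i^zS_{i+1}^z$. Let $(a_i,b_i)$ equal $(X_i,Y_i)$ for even $i$ and $(Y_i,X_i)$ for odd $i$. These operators square to one. Neighboring $a$'s anticommute, as do neighboring $b$'s, and all other pairs commute.

The same relations hold for two Ising chains $\sigma,\tau$ if we set $a_{2r}=\sigma_r\sigma_{r+1}$ and $a_{2r-1}=\sigma_r^x$, and likewise for $b$ and $\tau$. The two representations have equal dimension, and every nontrivial monomial is traceless in both. They therefore give the same spectrum and expectation values. With the projectors $P_i=(1+a_i)/2$ and $Q_i=(1+b_i)/2$,

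$$H=-\sum_iJ_ih_i+{\rm const},\qquad h_i=\gamma(P_i+Q_i)+\Delta P_iQ_i,\qquad \gamma=\frac{1-\Delta}2. \tag{3}$$

Using $e^{{\rm i}\pi S^\alpha}=2{\rm i}S^\alpha$, we obtain

$$\begin{aligned}-4T^x_{2r,2s-1}&=\langle\sigma_r\sigma_s\rangle,& -4T^z_{2r,2s-1}&=\langle\sigma_r\sigma_s\tau_r\tau_s\rangle,\\ -4T^x_{2r+1,2s}&=\Big\langle\prod_{r<l\le s}\sigma^x_l\Big\rangle,& -4T^z_{2r+1,2s}&=\Big\langle\prod_{r<l\le s}\sigma^x_l\tau^x_l\Big\rangle.\end{aligned} \tag{4}$$

By the Perron–Frobenius theorem the ground state is unique. It is the normalized limit of $e^{-\beta H}|\Omega\rangle$ as $\beta\to\infty$, where $|\Omega\rangle$ is the uniform superposition of all Ising configurations.

We next introduce a lattice model with time step $\epsilon$ and couplings $\hat J_i$. Replace $e^{-\epsilon H}$ by the product of the factors $e^{\epsilon\hat J_ih_i}$ on even bonds, followed by those on odd bonds. With $u=\epsilon\hat J_i$,

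$$e^{uh_i}=1+w_1(P_i+Q_i)+w_2P_iQ_i,\qquad w_1=e^{\gamma u}-1,\quad w_2=e^u-2e^{\gamma u}+1. \tag{5}$$

Expanding gives two bond configurations $\omega^\sigma,\omega^\tau$ on a rectangle of $\mathbb Z^2$ with free boundary. Column $2r$ consists of the horizontal edges between the vertical lines $r$ and $r+1$. Column $2r-1$ consists of the vertical edges on line $r$.

On a horizontal edge, $P$ opens the $\sigma$ layer, which is otherwise closed. On a vertical edge, $P$ closes it, which is otherwise open, and contributes a factor $1/2$. The projector $Q$ does the same for $\tau$. Summing over spins gives the random-cluster measure [12]

$$\mu(\omega^\sigma,\omega^\tau)\propto2^{k(\omega^\sigma)+k(\omega^\tau)-v}\prod_ew(e). \tag{6}$$

Here $k$ counts clusters, $v$ counts closed vertical edges in the two layers, and $w(e)$ is $1$, $w_1$ or $w_2$. We write $\omega=\omega^\sigma$, and $\omega^*$ for its planar dual.

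The expectation of $\sigma_r\sigma_s$ is the probability that two vertices are connected in $\omega$. A string of $\sigma^x$ reverses the spin along a seam, which is consistent exactly when no open cycle crosses the seam an odd number of times. Its expectation is therefore the probability that the ends of the seam are connected in $\omega^*$, the exterior being one dual vertex. The $z$ strings require the same events in both layers.

The measure has four properties that we will use. In the lattice model, $c$ and $C$ denote positive constants that may depend on $\epsilon$ and the parameters, but not on any length.

1. Since $w_2-w_1^2=e^u-e^{2\gamma u}\ge0$, the FKG lattice condition holds [13]. Increasing functions are positively correlated, also after conditioning on any set of edges. Every boundary condition lies between the free and the wired one.

2. Given any information about other edges, an edge of $\omega$ is open with probability in $[c,1-c]$. This is the finite energy property.

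3. For every increasing function $f$ of $\omega$,
$$(-1)^i\frac{\partial\mu(f)}{\partial\ln\hat J_i}\ge c\sum_{e\in{\rm column}\ i}{\rm Cov}_\mu(f,\omega_e)\ge0. \tag{7}$$
Indeed, both $w_1$ and $w_2/w_1=(e^u-1)/(e^{\gamma u}-1)-2$ have positive derivative in $u$. Hence $(-1)^iu\,\partial_u\ln w(e)-c\,\omega_e$ is increasing, and property 1 applies. At $\Delta=1$ the layers coincide and only $w_2$ enters.

4. The dual configurations follow the same model, with the columns shifted by one and with free and wired boundaries exchanged. This follows from Euler's formula: in each layer, the number of clusters minus the number of closed vertical edges changes only by a constant under duality.

The first step of the proof shows that a little dimerization compensates for the error made in discretizing time. The method is a differential comparison in the spirit of Ref. [14]. Let $F$ be one of the operators in Eq. (4), or a product of $\sigma^x$ strings inserted at multiples of $\epsilon$. Let $E_F$ be the corresponding connection event.

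*Comparison lemma. Suppose that all couplings are at most $J_+$, that $(-1)^i(J_i-\hat J_i)\ge\eta$ for all $i$, and that $\epsilon\le\eta/(32J_+^2)$. Then $\langle F\rangle_J\ge\mu_{\hat J}(E_F)$ if $E_F$ is increasing, and the opposite holds if it is decreasing. Both conclusions reverse if $(-1)^i(J_i-\hat J_i)\le-\eta$.*

To prove this, evolve from $|\Omega\rangle$ to $\langle\Omega|$ over the time interval $[-\beta,\beta]$, where $\beta$ is a multiple of $\epsilon$, with couplings

$$J_i(t)=(1-\lambda)J_i+\lambda\hat J_i\,[1+\phi_i(t)].$$

Here $\phi_i$ has period $\epsilon$. It equals $(-1)^i$ on the first half of each period and $-(-1)^i$ on the second. Thus $\lambda=0$ is the quantum chain and $\lambda=1$ is the lattice model. Take $E_F$ increasing, and let $R_i(t)=\langle F;h_i(t)\rangle$ be the connected correlation. Then

$$-\partial_\lambda\langle F\rangle=\sum_i\int dt\,\big[(J_i-\hat J_i)R_i-\hat J_i\phi_iR_i\big]. \tag{8}$$

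For an insertion $M$ at time $t$, write $\langle F\rangle_M=\langle FM\rangle/\langle M\rangle$. Let $M$ be one of $P,Q,PQ$ on an even bond, and $M'$ one of them on an adjacent odd bond. The first forces edges open and the second forces edges closed. Approximating the evolution by a much finer lattice and using property 1, we get

$$\langle F\rangle_{M'}\le\langle F\rangle,\ \langle F\rangle_{MM'},\ \langle F\rangle_{M'M}\le\langle F\rangle_M.$$

In particular $(-1)^iR_i\ge0$.

Each projector changes the weight of a configuration by a factor between $1/2$ and $1$. Hence $\langle M\rangle,\langle M'\rangle\ge1/4$ and $\langle MM'\rangle\le1$, so

$$|\langle F;MM'\rangle|\le4|\langle F;M\rangle|+4|\langle F;M'\rangle|,$$

and likewise for $M'M$. The coefficients in $h_i$ are nonnegative and sum to one. It follows that $|\langle F;h_ih_j\rangle|\le4(|R_i|+|R_j|)$ for adjacent bonds.

Away from the times at which $F$ acts, $dR_i/dt=\pm\sum_{j=i\pm1}J_j(t)\langle F;[h_j,h_i]\rangle$. Since $J_j(t)\le2J_+$, this gives

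$$\sum_i|dR_i/dt|\le64J_+\sum_i|R_i|.$$

The primitive of $\phi_i$ vanishes at multiples of $\epsilon$ and is at most $\epsilon/2$ in magnitude. Integrating the last term of Eq. (8) by parts therefore produces no boundary terms, and

$$-\partial_\lambda\langle F\rangle\ge(\eta-32\epsilon J_+^2)\sum_i\int dt\,|R_i|\ge0.$$

The other cases differ only in sign, and the bounds are uniform in $\beta$ and $n$. This proves the lemma.

The sign of $R_i$ also shows that the correlations (4) are monotone in each coupling. Setting two even bonds to zero shortens the chain, so the limit in Eq. (2) exists.

We now study the lattice model on all of $\mathbb Z^2$, with

$$\hat J_i=\hat K_ie^{(-1)^id}.$$

The $\hat K_i$ are independent and identically distributed. We assume that the law of $\ln\hat K_i$ lives on $I$ and is at least $\rho_0>0$ times Lebesgue measure there. Let $\mu^0_d$ and $\mu^1_d$ be the free and wired infinite-volume limits. Call $d$ regular if they agree for almost every sample, and then write $\mathbb P_d$ for their disorder average.

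Almost every $d$ is regular, by the usual free energy argument [13]. On an $N\times N$ box, the logarithms of the wired and free partition functions differ by $O(N)$. The $d$ derivative of this difference is the sum over edges of the wired minus the free expectation of $\partial_d\ln w(e)$, a strictly increasing function of the state of $e$. Each term is at least its infinite-volume value, which is nonnegative. Averaging, integrating over $d$ and dividing by $N^2$ shows that these values vanish for almost every $d$. Since $\mu^1_d$ dominates $\mu^0_d$, the two measures then coincide.

At a regular $d>0$, the dual $\omega^*$ has no infinite cluster. To see this, note that $\mathbb P_d$ is translation invariant and has finite energy. It is positively associated, by property 1, Eq. (7) and Harris's inequality for the bonds. It is mixing under horizontal shifts, because it is squeezed between free and wired box measures. By properties 3 and 4, $\omega$ stochastically dominates the shifted dual.

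An infinite dual cluster would thus imply that $\omega$ and $\omega^*$ both have infinite clusters almost surely, each unique by the Burton–Keane theorem [15]. But no translation invariant, positively associated measure on $\mathbb Z^2$ has a unique infinite cluster in both $\omega$ and $\omega^*$ [16].

The second step is a sharp threshold for the averaged measure. For an event $B$, let $B_x$ be its translate by $x$ lattice spacings in the space direction.

*Threshold lemma. Let $d_1<d_2$ be regular and $c_0>0$. There is $\kappa>0$ such that, for all large $m$ and uniformly over decreasing local events $B$ of $\omega$,*

$$\mathbb P_{d_1}(\text{none of }B_1,\dots,B_m\text{ occurs})\ge c_0\quad\Longrightarrow\quad\mathbb P_{d_2}(B)\le m^{-\kappa}. \tag{9}$$

We work on the cylinder $\mathbb Z_N\times[-N,N]$, where the averaged measure is exactly invariant under horizontal shifts. At regular $d$ it converges to $\mathbb P_d$ as $N\to\infty$, by property 1. Put

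$$G=\frac1m\sum_{x=1}^m1_{B_x},\qquad q(d)=\mathbb E\,G,\qquad p(d)=\mathbb E\,G^2.$$

Both $p$ and $q$ decrease with $d$, and $q$ is the probability of $B$. For large $N$ and $d\ge d_1$, the event $G=0$ has probability at least $c_0/2$. The Cauchy–Schwarz inequality then gives ${\rm Var}\,G\ge c_0p/2$.

Generate the bonds and $\omega$ from independent uniform variables $U_v\in[0,1]$, one for each column and one for each edge. The column variable determines $(-1)^i\ln\hat K_i$ through its quantile function. The edges are then sampled in a fixed order, as in Ref. [17]. An edge is open when its variable exceeds its conditional probability of being closed, given the earlier edges. By properties 1 and 3, $\omega$ is an increasing function of every $U_v$.

For a decreasing function $f$ of $\omega$, define

$$\nabla_vf=f|_{U_v=0}-f|_{U_v=1},\qquad D_i(f)=-(-1)^i\,\overline{\partial\mu(f)/\partial\ln\hat J_i}.$$

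Both are nonnegative, and $\sum_iD_i(f)=-\partial_d\mathbb Ef$. We claim that

$$\sum_{v\in{\rm column}\ i}\mathbb E\,\nabla_vf\le C\,D_i(f), \tag{10}$$

where the sum includes the column variable itself.

For the column variable, $\mathbb E\nabla_vf$ is the integral over $I$ of the derivative whose average is $D_i(f)$. It is therefore at most $D_i(f)/\rho_0$. For an edge $e$, fix the bonds and condition on the earlier edges. By finite energy, the conditional mean of $\nabla_ef$ is at most $C$ times the conditional covariance of $-f$ and $\omega_e$. By positive association, the mean of that covariance is at most ${\rm Cov}_\mu(-f,\omega_e)$. Equation (7) now gives Eq. (10).

Averaging over translates, a device from Ref. [18], makes each column's contribution small:

$$D_i(G)=\frac1m\sum_{x=1}^mD_{i-2x}(1_B)\le\frac{|q'|}m. \tag{11}$$

We now use Talagrand's inequality [19]. Let $G$ be a real function of independent fair bits, and let $\partial_bG$ be its change when bit $b$ is flipped. Then, with an absolute constant,

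$${\rm Var}\,G\le C\sum_b\frac{\|\partial_bG\|_2^2}{1+\ln(\|\partial_bG\|_2/\|\partial_bG\|_1)}.$$

Splitting the sum according to whether the ratio of norms exceeds $m^{1/8}$ gives

$${\rm Var}\,G\le\frac C{\ln m}\sum_b\|\partial_bG\|_2^2+Cm^{1/4}\sum_b\|\partial_bG\|_1^2. \tag{12}$$

This form extends to countably many bits by taking conditional expectations.

Apply Eq. (12) to the binary digits of the $U_v$. By monotonicity, flipping digit $l$ of $U_v$ changes $G$ by at most $\nabla_vG$. Averaged over $U_v$, the change is at most $2^{1-l}\nabla_vG$. Moreover $(\nabla_vG)^2\le\nabla_v(G^2)$, since $G\ge0$. Equations (10) and (11) then yield

$$\sum_b\|\partial_bG\|_2^2\le2\sum_v\mathbb E\nabla_v(G^2)\le C|p'|,\qquad\sum_b\|\partial_bG\|_1^2\le4\sum_v(\mathbb E\nabla_vG)^2\le\frac{Cq'^2}m.$$

Since $0\le q\le1$, we have $|q'|\le m^{1/8}$ outside a set of $d$ of measure at most $m^{-1/8}$. Outside this set,

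$$\frac{c_0}2\,p\le\frac{C|p'|}{\ln m}+Cm^{-1/2}.$$

If $p(d_2)>m^{-1/4}$, the last term can be absorbed for large $m$. Then $-(\ln p)'\ge c\ln m$ on at least half of $[d_1,d_2]$. In either case $p(d_2)\le m^{-2\kappa}$ for some $\kappa>0$. Using $q\le\sqrt p$ and letting $N\to\infty$ proves the lemma.

The third step builds an infinite cluster. Sharp thresholds are usually combined with box-crossing estimates for this purpose [20]. We avoid such estimates by using paths whose horizontal extent is unrestricted.

Let $A(m,L)$ be the event that an open path within the band $0\le t\le L$ joins the segment $\{1,\dots,m\}\times\{0\}$ to the row $t=L$. Let $A^*(m,L)$ be the same event for $\omega^*$, shifted by $(\frac12,\frac12)$. These events are increasing limits of local ones, so Eq. (9) applies to them and their complements by approximation.

Fix regular $0<d_1<d_2$. Let $L_m$ be the least $L$ with $\mathbb P_{d_1}(A^*(m,L))\le1/2$. It is finite because the dual does not percolate. It is nondecreasing in $m$, and it diverges by finite energy.

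Since $\omega$ dominates the shifted dual, $A(m,L_m-1)$ has probability above $1/2$. Opening two more vertical edges gives

$$\mathbb P_{d_1}\big(A(m,L_m+1)\big)\ge c^2/2.$$

Let $m$ be a large power of two, and apply Eq. (9) twice. First take $B$ to be the complement of $A(2m,L_m+1)$. The segments of its $m$ translates share a common segment of length $m$, so the hypothesis holds. Next take $B=A^*(m/2,L_m)$ with $m/2$ translates. Their segments lie in one segment of length $m$, so the hypothesis holds again. Covering a segment of length $4m$ by eight of length $m/2$, we conclude that

$$\mathbb P_{d_2}\big(A(2m,L_m+1)\text{ fails}\big)+\mathbb P_{d_2}\big(A^*(4m,L_m)\big)\le Cm^{-\kappa}. \tag{13}$$

By the Borel–Cantelli lemma, almost surely neither event in Eq. (13) occurs for any sufficiently large power of two $m$. The open paths found at scales $m$ and $2m$ both start in $\{1,\dots,4m\}$, and both cross the band of height $L_m+1$. If they were not connected inside that band, a dual path would run between them, and $A^*(4m,L_m)$ would occur. Successive paths are therefore connected, and their union is infinite.

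Thus, at every regular $d_2>0$, the configuration $\omega$ has a unique infinite cluster and $\omega^*$ has none. Let $\theta>0$ be the probability that a given vertex lies in the infinite cluster. By positive association, any two vertices are connected with probability at least $\theta^2$.

We can now return to the quantum chain. Add to each $\ln K_i$ an independent variable uniform on $[-\delta/2,\delta/2]$. Project the result onto $I$ and call it $\ln\hat K_i$. Its density at an interior point $y$ of $I$ is

$$\delta^{-1}\,{\rm Prob}\big(|\ln K-y|<\delta/2\big).$$

This has a positive lower bound, since $I$ is the compact support of $\ln K$.

Take $d=\delta/4$. Then $(-1)^i\ln(J_i/\hat J_i)\ge\delta/4$, so the comparison lemma applies for a fixed small $\epsilon$. For this $\epsilon$, choose a regular $d_2\in(0,d)$. As $\beta$ and then $n$ tend to infinity, the free measures converge to $\mu_d^0$, which dominates $\mu^0_{d_2}$.

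We obtain $\overline{\langle\sigma_r\sigma_s\rangle}\ge\theta^2$. Positive association of the two layers and Jensen's inequality give $\overline{\langle\sigma_r\sigma_s\tau_r\tau_s\rangle}\ge\theta^4$. By Eq. (4), this is (a).

The averages of the other two expressions in Eq. (4) are nonnegative. They are at most the $\mathbb P_{d_2}$ probability that a given dual cluster reaches distance $s-r$. This tends to zero, which is (b).

For (c), consider $\Pi_r=\prod_{l\le r}\sigma_l^x$. It commutes with the two $\pi$ rotations, which are represented by $\prod_l\sigma_l^x$ and $\prod_l\tau_l^x$. Hence

$$\langle\Pi_r\,e^{-t(H-E_0)}\,\Pi_r\rangle\le\langle\Pi_r\rangle^2+e^{-tg_n}. \tag{14}$$

By the comparison just made, $\langle\Pi_r\rangle$ is at most the probability of a dual connection to the exterior. It therefore tends to zero as $n\to\infty$, for every $r$ and almost every sample.

Let $\ln J_*$ be the midpoint of $I$, and put $3\delta'=W/2-\delta>0$. Almost every sample contains arbitrarily long stretches in which the even bonds are at most $J_*e^{-2\delta'}$ and the odd bonds are at least $J_*e^{2\delta'}$.

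Apply the reversed comparison lemma with $\hat J_i=J_ie^{(-1)^i\delta'}$. The left side of Eq. (14) is at least the probability of a dual connection between two points separated by time $t$. For $r$ in the middle of such a stretch, this probability only decreases if we restrict to a wired box inside the stretch and give it the couplings $J_*e^{-(-1)^i\delta'}$.

By duality, the result is a connection probability in a free box of the pure model with dimerization $+\delta'$. That model percolates with some density $\theta_0>0$, by the case $W=0$ above. For any fixed $t$ that is a multiple of $\epsilon$, a long enough stretch makes the probability at least $\theta_0^2/2$. Therefore

$$\limsup_{n\to\infty}g_n\le t^{-1}\ln(2/\theta_0^2).$$

Since $t$ is arbitrarily large, (c) follows, and the theorem is proved.

Equation (13) has a simple physical meaning. A dual path across a band is a wrongly dimerized region that survives for imaginary time $\epsilon L_m$. At any positive dimerization, such regions are rarer than correctly dimerized regions of the same lifetime by a power of the length scale. The correct regions then merge from each scale to the next. This holds whether $L_m$ grows as a power of $m$ or in the activated manner of the RS fixed point, which is why the nature of the critical point never enters.

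The result also covers even and odd bonds with different distributions. By monotonicity, the bounds behind (a) and (b) survive any increase of even bonds and any decrease of odd bonds. It is therefore enough that the even law stochastically dominate the odd law rescaled by some factor greater than one, with the odd law supported on a compact interval of positive couplings.

In summary, any enforced dimerization of the form (1) orders the string of the random XXZ chain for $0\le\Delta\le1$, at weak and strong disorder alike, and the order needs no gap. We have not derived the exponents of the order parameter or the correlation length, nor the Griffiths power laws for the susceptibility and specific heat. The proof does not cover general laws whose support has holes or extends to zero coupling. It also does not apply to the spin-one chain, for which no monotone representation of this kind is known to us.
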